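# Double Robustness under Proportional Asymptotics: Sharp Conditions for Root-$n$ Estimation of Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an average treatment effect can be estimated at rate $n^{-1/2}$ if only one of the two nuisance models is correct and the dimension $p$ satisfies $p/n\to\delta\in(0,\infty)$. The covariates are Gaussian with unknown mean and covariance, and no sparsity is assumed. Either the propensity score is a generalized linear model (GLM) or the outcome regressions are linear. The other nuisance is arbitrary. Apart from one boundary value of $\delta$, a root-$n$ doubly robust estimator exists if and only if the link is logistic and $\delta$ is below the proportion of the smaller treatment arm. Our estimator attains this range in polynomial time. If the propensity model alone is trusted, the logistic link permits the root-$n$ rate up to $\delta=1$, which is also sharp, and for every $\delta$ when the covariance is known. Under any other link with at most Gaussian tail decay, no estimator attains any polynomial rate, however small $\delta$ is.

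## 1 Introduction

Analyses of observational studies usually involve a model for treatment assignment and a model for the outcome. In fixed dimension, augmented inverse probability weighting (AIPW) is root-$n$ consistent when either model is correct (Robins et al., 1994). This double robustness is a main reason for its wide use.

When $p$ is proportional to $n$ and the coefficients are dense, neither nuisance function can be estimated consistently, and the usual argument for AIPW fails. Chen, Liu and Mukherjee (2024) showed that, for Gaussian covariates with known covariance, treatment effects are still root-$n$ estimable by a method of moments. Their moment equations require both models to be correct. They ask whether the conclusion survives when the propensity score is logistic and the outcome regression is arbitrary.

We answer this question affirmatively. We also settle the larger question of whether double robustness itself survives. It does, subject to two restrictions that have no counterpart in fixed dimension, and we prove that no estimator can avoid either of them.

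### 1.1 Results Highlight

1. **A doubly robust estimator.** For a logistic link, we construct an estimator that is root-$n$ consistent when either model is correct. It does not use the covariate mean or covariance, and it requires only that $p$ be smaller than each arm by a constant factor (Theorem 2).
2. **No outcome model.** Under the logistic propensity model alone, the root-$n$ rate holds for $\delta<1$. With known covariance it holds for every $\delta$ (Theorem 2).
3. **The logistic link is the only possible link.** Every other link in our class rules out all polynomial rates. For the probit link, the error is at least $\exp(-C\sqrt{\log n})$ for infinitely many $n$ (Theorem 3).
4. **The dimension thresholds are sharp.** With unknown covariance, root-$n$ estimation fails beyond the thresholds in items 1 and 2. Double robustness fails at a finite $\delta$ even when the covariate law is fully known (Theorem 4).

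### 1.2 Related Works

#### 1.2.1 Inference in observational studies

Under proportional asymptotics, Jiang et al. (2025), Celentano and Wainwright (2023), Chen et al. (2024) and McGrath et al. (2025) work with two specified nuisance models. Yadlowsky (2022) studies least squares adjustment under a linear outcome model. The half of Theorem 2 in which the outcome model is correct rests on the same familiar unbiasedness of least squares.

The closest result with an arbitrary outcome regression is due to Su et al. (2023). Their debiased weighting estimator requires $n\gtrsim p^{3/2}$, up to logarithms. The higher-order influence function estimators of Liu et al. (2017) require dimension $o(n)$, and the doubly robust method of Tan (2020) requires sparsity. These three works allow non-Gaussian covariates, which we do not. To our knowledge, no earlier estimator is root-$n$ consistent under a dense, unknown propensity model with $p\asymp n$ and an unrestricted outcome regression. Maleki et al. (2026) survey open problems in this regime.

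#### 1.2.2 Unknown (population) covariance

Kong and Valiant (2018) estimate explained variance with unknown covariance by polynomial approximation. Lu (2026) finds the minimax rate for a linear regression coefficient when $p>n$ and shows that it is slower than $n^{-1/2}$. Theorem 4(3) is a counterpart of this failure for treatment effects. Parts (1) and (2) of that theorem have a different source, the unrestricted propensity score. They apply already for some $p<n$, and part (2) holds with known covariance.

#### 1.2.3 Ideas taken from earlier work

Exponential weights that correct for Gaussian measurement error appear in McCaffrey et al. (2013). The connection between unbiased estimation under Gaussian noise and entire functions appears in Stefanski (1989). Rotational invariance of regression errors is used by El Karoui et al. (2013), and fitting the two nuisances on separate data by Newey and Robins (2018). Our calibration step adapts the moment map of Chen et al. (2024). Appendix D uses the cavity method (Talagrand, 2011; see also Sáenz and Sur, 2026). The identity in Lemma 5 is a form of the Bayes-optimal fixed point equation (Barbier et al., 2019), and we prove the version we need.

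### Organization

Section 2 gives the models and the main theorem. Section 3 constructs the estimator, Section 4 states the impossibility results, and Section 5 lists what remains open. Proofs are in the Appendix.

### Notation

We write $\varphi_d$ for the $\mathrm N(0,I_d)$ density and $\mathrm{expit}(t)=1/(1+e^{-t})$. For a function $g$, $\|g\|_r$ is its $L_r$ norm under the standard Gaussian law. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. Positive constants $c,C$ may change from line to line.

## 2 Models and Main Result

We observe $n$ i.i.d. copies of $(X,A,Y)\in\mathbb R^p\times\{0,1\}\times\mathbb R$. Let $\pi(x)=\mathbb P(A=1\mid X=x)$ and $m_a(x)=\mathbb E[Y\mid X=x,A=a]$. The target is

$$\tau=\psi_1-\psi_0,\qquad \psi_a=\mathbb E\,m_a(X).$$

This is the average treatment effect when there is no unmeasured confounding. The following assumptions hold throughout.

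**Assumption C** (dimension). $p/n\to\delta\in(0,\infty)$.

**Assumption G** (design). $X\sim\mathrm N(\mu,\Sigma)$, where $\mu$ and $\Sigma\succ0$ are arbitrary.

**Assumption A** (arms). $\pi_*\le\mathbb P(A=1)\le1-\pi_*$ for a fixed $\pi_*\in(0,1/2)$.

**Assumption V** (moments). For a fixed $M\ge16$, we have $\mathbb E\,m_a(X)^4\le M$ and $\mathbb E[(Y-m_A(X))^4\mid X,A]\le M$.

**Assumption L** (link). The known function $\eta:\mathbb R\to(0,1)$ is continuous and strictly increasing, $\eta(0)=1/2$, and $\min\{\eta(t),1-\eta(t)\}\ge ce^{-Ct^2}$.

The condition $\eta(0)=1/2$ fixes the origin of the intercept. We call $\eta$ *logistic* if $\eta(t)=\mathrm{expit}(ct)$ for some $c>0$. In that case we rescale so that $c=1$.

Fix $B>0$. We consider two models.

- **$\mathsf{PS}(\eta)$.** Here $\pi(x)=\eta(\alpha_0+\alpha^\top(x-\mu))$, with $|\alpha_0|\le B$ and $\gamma:=(\alpha^\top\Sigma\alpha)^{1/2}\le B$. The functions $m_0,m_1$ are arbitrary.
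- **$\mathsf{OR}$.** Here $m_0,m_1$ are affine. The function $\pi$ is arbitrary.

**Definition 1.** The effect $\tau$ is *estimable at rate $\rho_n$* on a model if some estimator satisfies

$$\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{\mathbb P}\mathbb P(|\hat\tau-\tau|>t\rho_n)=0,$$

where the supremum is over the model. Root-$n$ double robustness means estimability at rate $n^{-1/2}$ on $\mathsf{PS}(\eta)\cup\mathsf{OR}$.

**Theorem 1.** *Let $\delta\notin\{\pi_*,1\}$. Estimability of $\tau$ at rate $n^{-1/2}$ is as follows.*

| Model | $\mu,\Sigma$ unknown | $\Sigma$ known |
|---|---|---|
| $\mathsf{PS}(\eta)\cup\mathsf{OR}$ | iff $\eta$ is logistic and $\delta<\pi_*$ | iff both rows below hold, except possibly for $\pi_*<\delta\le\frac{\pi_*}{1-\pi_*}$ |
| $\mathsf{PS}(\eta)$ | iff $\eta$ is logistic and $\delta<1$ | iff $\eta$ is logistic |
| $\mathsf{OR}$ | iff $\delta<\pi_*$ | yes if $\delta<\pi_*$; no if $\delta>\frac{\pi_*}{1-\pi_*}$ |

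The positive statements follow from Theorem 2. The negative statements follow from Theorems 3 and 4.

## 3 A Doubly Robust Estimator

### 3.1 Weights that are correct on average

Suppose that $\mu=0$, $\Sigma=I$ and $\pi(x)=\mathrm{expit}(\alpha_0+\alpha^\top x)$. After rescaling, a rotation-equivariant estimate of $\alpha$ is close to $\alpha+bU$. Here $U$ is a uniformly random unit vector orthogonal to $\alpha$, and $b$ does not tend to zero. Consider the weight

$$w^*(x)=1+\exp\{-\alpha_0-(\alpha+bU)^\top x-b^2/2\}.$$

It is not close to $1/\pi$, but it satisfies

$$\pi(x)w^*(x)-1=(1-\pi(x))\big(e^{-bU^\top x-b^2/2}-1\big).\tag{1}$$

The next lemma shows that the last factor is nearly orthogonal to any function chosen independently of $U$. No smoothness is needed.

**Lemma 1.** *Let $U$ be uniform on the unit sphere of a $d$-dimensional subspace of $\mathbb R^p$, and let $x\sim\mathrm N(0,I_p)$. For every $H\in L_2(\varphi_p)$ and $b\in\mathbb R$,*

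$$\mathbb E_U\Big\{\mathbb E_x\big[H(x)(e^{-bU^\top x-b^2/2}-1)\big]\Big\}^2\le\frac{\sqrt3\,(e^{b^2}-1)}{d}\,\|H\|_2^2.$$

Two tasks remain. We must find the correct rescaling of the estimate of $\alpha$. We must also make $U$ independent of the fitted outcome regression without losing a fixed share of the admissible range of $\delta$. We use a moment map for the first task. For the second, we build the weights of each arm from the other arm.

### 3.2 The estimator

Let $\Theta$ be the compact set of pairs $(\alpha_0,\gamma)$ allowed in $\mathsf{PS}(\mathrm{expit})$. For such a pair, let $z\sim\mathrm N(0,1)$, $\pi=\mathrm{expit}(\alpha_0+\gamma z)$ and $A\mid z\sim\mathrm{Ber}(\pi)$. Define

$$\bar\pi=\mathbb EA,\quad \Delta=\mathbb E[z\mid A=1]-\mathbb E[z\mid A=0],\quad\sigma_a^2=\mathrm{var}(z\mid A=a),\quad\kappa=\frac{\mathbb E[\pi(1-\pi)]}{\bar\pi(1-\bar\pi)}.$$

Stein's lemma gives $\Delta=\kappa\gamma$. Put

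$$\Psi(\alpha_0,\gamma)=\big(\bar\pi,\ \Delta^2/\sigma_0^2,\ \Delta^2/\sigma_1^2\big),\qquad c_a(\alpha_0,\gamma)=\sigma_a^2/\kappa.$$

Choose $\varepsilon>0$ with $(1-4\varepsilon)\pi_*>\delta$. Split the sample into four folds $I_0,I_1,I_c,I_e$ of size $\lfloor\varepsilon n\rfloor$ and a main fold containing the rest. For $a\in\{0,1\}$, proceed as follows.

1. **Regressions.** Use the $N_a$ units of the main fold with $A=a$. Let $\hat m_a$ be their least squares fit with an intercept. Let $S_a$ be their sample covariance matrix of $X$, with divisor $N_a$.
2. **Scores.** Let $d_a$ be the treated-minus-control difference of covariate means in $I_a$. Set $\omega_a(x)=(1-p/N_a)\,d_a^\top S_a^{-1}x$.
3. **Calibration.** On $I_c$, compute the treated fraction $\hat\pi$ and the treated-minus-control difference $\hat D_a$ in the means of $\omega_a$. Let $(\hat\alpha_0,\hat\gamma)$ minimize $\|\Psi-(\hat\pi,\hat D_0,\hat D_1)\|$ over $\Theta$. Set $\hat c_a=c_a(\hat\alpha_0,\hat\gamma)$.
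4. **Weights.** Set $w_1=1+L_1e^{-\hat c_0\omega_0}$ and $w_0=1+L_0e^{\hat c_1\omega_1}$. Choose $L_a$ so that $\sum_{i\in I_c}\mathbb 1\{A_i=a\}w_a(X_i)=|I_c|$.
5. **Evaluation.** Set $\hat\tau=\hat\psi_1-\hat\psi_0$, where
$$\hat\psi_a=\frac1{|I_e|}\sum_{i\in I_e}\Big[\hat m_a(X_i)+\mathbb 1\{A_i=a\}\,w_a(X_i)\{Y_i-\hat m_a(X_i)\}\Big].$$

If a step is undefined, set $\hat\tau=0$. The computation consists of linear algebra and a two-dimensional minimization, for which a grid of mesh $1/n$ suffices.

**Theorem 2.** *Let $\eta=\mathrm{expit}$.*

1. *If $\delta<\pi_*$, then $\hat\psi_a-\psi_a=O_{\mathbb P}(n^{-1/2})$ uniformly on $\mathsf{PS}(\eta)\cup\mathsf{OR}$.*
2. *Set $\hat m_a=0$, and replace $\sigma_a^2$ by $1$ in $\Psi$ and $c_a$. The same bound holds uniformly on $\mathsf{PS}(\eta)$ in each of the following cases.*
   - *We have $\delta<1-4\varepsilon$, and $N_a,S_a$ are computed from the whole main fold.*
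   - *The matrix $\Sigma$ is known, $\delta$ is arbitrary, $\varepsilon=1/5$, and $\omega_a(x)=d_a^\top\Sigma^{-1}x$.*

**Remark 1.** The estimator $\hat\psi_1$ uses no control outcomes. The theorem therefore also covers the mean of a response that is missing at random. No overlap condition is needed in $\mathsf{OR}$, and $\gamma=0$ is allowed in $\mathsf{PS}(\eta)$.

**Corollary 1.** *In any case of Theorem 2, suppose also that $\mathrm{var}(Y\mid X,A)\ge c$. In Step 5 use only $N\to\infty$ units of $I_e$, and let $\hat s^2$ be the sample variance of the summands of $\hat\tau$. For every $e>0$ there is $c_e>0$ such that, if $N\le c_en$,*

$$\limsup_n\sup_{\mathbb P}\sup_t\big|\mathbb P\{\sqrt N(\hat\tau-\tau)/\hat s\le t\}-\Phi(t)\big|\le e.$$

Thus Wald intervals of length $O_{\mathbb P}(n^{-1/2})$ can have coverage arbitrarily close to nominal. The analyst need not know which model is correct.

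## 4 Impossibility Results

### 4.1 The link function

**Theorem 3.** *Let $\delta>0$ be arbitrary. The following hold on $\mathsf{PS}(\eta)$, even if it is known that $\mu=0$, $\Sigma=I$ and $|Y|\le1$.*

1. *If $\eta$ is not logistic, then $\tau$ is not estimable at rate $n^{-c}$ for any $c>0$.*
2. *Suppose that $1/\eta$ or $1/(1-\eta)$ does not extend to an entire function. Then there is $C$ such that, for infinitely many $n$,*
$$\inf_{\hat\tau}\sup_{\mathbb P}\mathbb P\big(|\hat\tau-\tau|\ge e^{-C\sqrt{\log n}}\big)\ge1/3.$$

The index $\alpha^\top X$ can be recovered only up to noise of constant size. This noise hides an outcome regression that oscillates in the index at frequency $C\sqrt{\log n}$. A polynomial rate then forces both inverse propensities to be entire functions of order at most two. Only the logistic link has this property.

**Remark 2.** Part 2 applies to the probit link, since $\Phi$ has complex zeros. After a shift, it also applies to $0.1+0.9\,\mathrm{expit}(t)$, which is used in the simulations of Celentano and Wainwright (2023) and Chen et al. (2024). For these links, some restriction on the outcome regression is necessary for root-$n$ estimation.

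### 4.2 The dimension

**Theorem 4.** *The effect $\tau$ is not estimable at rate $n^{-1/2}$ in any of the following cases:*

1. *on $\mathsf{OR}$ with unknown $(\mu,\Sigma)$, if $\delta>\pi_*$;*
2. *on $\mathsf{OR}$ with $\mu=0$ and $\Sigma=I$ known, if $\delta>\pi_*/(1-\pi_*)$;*
3. *on $\mathsf{PS}(\mathrm{expit})$ with unknown $\Sigma$, if $\delta>1$.*

The laws in the proof have Gaussian noise and a covariance arbitrarily close to $I$. In parts 1 and 2, the propensity score is uniformly close to a constant. Poor overlap and ill conditioning therefore play no role.

The construction places $k$ hidden directions along a chain. Each direction can be learned only through the preceding one, and the outcome perturbation is visible only through the last. If $\delta_*$ denotes the relevant threshold, the information about $\tau$ per observation is at most of order $(\delta_*/\delta)^k$.

## 5 Discussion

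### 5.1 Known population covariance

Theorem 1 leaves open the boundary values of $\delta$. With known $\Sigma$, it also leaves open the range $\pi_*<\delta\le\pi_*/(1-\pi_*)$ for $\mathsf{OR}$. We conjecture that the upper endpoint is the true threshold. Theorem 4 excludes the root-$n$ rate but does not identify the rate that replaces it.

### 5.2 Statistical inference and other designs

We have not derived an exact limit law for the estimator with the full evaluation fold, and we make no efficiency claim. The weights can be highly variable when the auxiliary folds are small, and we have not studied finite-sample performance. The upper bounds use rotational invariance, so non-Gaussian designs will need another argument. The lower bounds hold for every class of designs that contains the Gaussian ones.

## Appendix A Preparatory Results

*Proof of Lemma 1.* Let $H_j$ be the normalized Hermite coefficient tensors of $H$, so that $\sum_j\|H_j\|_F^2=\|H\|_2^2$. The inner expectation equals

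$$\sum_{j\ge1}\frac{(-b)^j}{\sqrt{j!}}\langle H_j,U^{\otimes j}\rangle.$$

By Cauchy–Schwarz, its square is at most $(e^{b^2}-1)\sum_{j\ge1}\langle H_j,U^{\otimes j}\rangle^2$.

The second moment matrix of $U^{\otimes j}$ has operator norm $1/d$ when $j=1$. For $j\ge2$, bound the operator norm by the Frobenius norm. With $U'$ an independent copy, this gives

$$\{\mathbb E(U^\top U')^{2j}\}^{1/2}\le\{\mathbb E(U^\top U')^4\}^{1/2}\le\sqrt3/d.$$

Summing over $j$ proves the claim. ∎

**Lemma 2.** *Let $x_1,\dots,x_N$ be i.i.d. with density at most $\varphi_p/\pi_*$, where $(1+c)p\le N\le Cp$. Let $S$ be their sample covariance and $Z_i=(1,x_i^\top)^\top$. Then $\|S^{-1}\|$ and $\|(N^{-1}\sum_iZ_iZ_i^\top)^{-1}\|$ are $O_{\mathbb P}(1)$.*

*Proof.* For standard Gaussian vectors, $NS$ has the law of $GG^\top$, where $G$ is a $p\times(N-1)$ standard Gaussian matrix. Proposition 10.4 of Halko et al. (2011) states that, for $t\ge1$ and $N-p\ge5$,

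$$\mathbb P\{\|G^\dagger\|\ge te\sqrt{N-1}/(N-p)\}\le t^{-(N-p)}.$$

Changing to the law of the $x_i$ multiplies probabilities by at most $\pi_*^{-N}$. A large constant $t$ absorbs this factor, which proves the first claim.

Since $\mathbb Ex_ix_i^\top\preceq I/\pi_*$, the sample mean has norm $O_{\mathbb P}(1)$. Block inversion gives the second claim. ∎

**Lemma 3.** *For $\theta,\theta'\in\Theta$, we have $|c_a(\theta)-c_a(\theta')|\le C\|\Psi(\theta)-\Psi(\theta')\|$. This also holds when $\sigma_a^2$ is replaced by $1$ in both maps.*

*Proof.* Let $e=\|\Psi(\theta)-\Psi(\theta')\|$ and $D_a=\Delta^2/\sigma_a^2$. The law of total variance reads

$$1=\bar\pi\sigma_1^2+(1-\bar\pi)\sigma_0^2+\bar\pi(1-\bar\pi)\Delta^2.$$

Therefore

$$\Delta^2=\frac{\mathcal H}{1+\bar\pi(1-\bar\pi)\mathcal H},\qquad\mathcal H=\Big(\frac{\bar\pi}{D_1}+\frac{1-\bar\pi}{D_0}\Big)^{-1}.$$

The harmonic mean $\mathcal H$, extended by zero, is Lipschitz on $[\pi_*,1-\pi_*]\times[0,C]^2$. Hence $|\Delta^2-\Delta'^2|\le Ce$. This is immediate when $\sigma_a^2$ is replaced by $1$.

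The pair $(\bar\pi,\bar\pi(1-\bar\pi)\Delta)$ is the gradient in $(\alpha_0,\gamma)$ of $\mathbb E\log(1+e^{\alpha_0+\gamma z})$, which is strongly convex on bounded sets. Thus $|\gamma-\gamma'|\le C(e+|\Delta-\Delta'|)$. Multiplying by $\gamma+\gamma'\asymp\Delta+\Delta'$ gives $|\gamma^2-\gamma'^2|\le Ce$.

The functions $\bar\pi$ and $c_a$ are smooth and even in $\gamma$, so they are Lipschitz in $(\alpha_0,\gamma^2)$ on bounded sets. Also $\partial\bar\pi/\partial\alpha_0\ge c$ there. It follows that $|\alpha_0-\alpha_0'|\le Ce$, and the claim follows. ∎

## Appendix B Proofs Related to the Estimator

### B.1 Proof of Theorem 2

To obtain uniformity, we argue along an arbitrary sequence of laws in the model. The estimator is invariant under invertible affine maps of $X$, because additive constants in the scores are absorbed by the $L_a$. We may therefore take $\mu=0$ and $\Sigma=I$, and write $\omega_a(x)=T_a^\top x$.

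We treat $\psi_1$. Exchanging the arms gives the result for $\psi_0$. Put $G=m_1-\hat m_1$.

**Step 1: bounds valid in both models.** Given $A=a$, the density of $X$ is at most $\varphi_p/\pi_*$. With probability tending to one, $N_a\ge(1+c)p$.

Lemma 2 gives $\|S_a^{-1}\|=O_{\mathbb P}(1)$. Since $\|d_a\|=O_{\mathbb P}(1)$, we get $\|T_a\|=O_{\mathbb P}(1)$. Lemma 2 and Assumption V also show that the coefficient vector of $\hat m_1$ has norm $O_{\mathbb P}(1)$.

The numbers $\hat c_a$ are bounded. Jensen's inequality over the treated units in $I_c$ gives $L_1=O_{\mathbb P}(1)$. Consequently $\|G\|_4=O_{\mathbb P}(1)$, and $\|w_1\|_r=O_{\mathbb P}(1)$ for every fixed $r$.

Given the other folds, $\hat\psi_1$ is an average of i.i.d. terms with third absolute moment $O_{\mathbb P}(1)$. Their mean is $\psi_1+\mathcal B$, where

$$\mathcal B=\mathbb E_x\big[\{\pi(x)w_1(x)-1\}G(x)\big].$$

It remains to show that $\mathcal B=O_{\mathbb P}(n^{-1/2})$.

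**Step 2: the model $\mathsf{OR}$.** Let $Z=(1,x^\top)^\top$, $m_1=\beta^\top Z$ and $\hat m_1=\hat\beta^\top Z$. Then

$$\mathcal B=\xi^\top(\beta-\hat\beta),\qquad\xi=\mathbb E_x[(\pi w_1-1)Z].$$

Bessel's inequality gives $\|\xi\|=O_{\mathbb P}(1)$. The vector $\xi$ depends only on covariates and treatment labels. Given these, $\hat\beta-\beta$ has mean zero. By Lemma 2, its covariance has operator norm $O_{\mathbb P}(1/n)$. This proves the bound in $\mathsf{OR}$.

**Step 3: the scores in $\mathsf{PS}$.** Write $\alpha=\gamma u$ with $\|u\|=1$, and let $z=u^\top x$. The component of $x$ orthogonal to $u$ is standard Gaussian and independent of $(z,A)$. We claim that

$$u^\top T_a=\Delta/\sigma_a^2+O_{\mathbb P}(n^{-1/2}).\tag{2}$$

Given the labels, $d_a-\Delta u$ is independent of $S_a$. It has mean zero and covariance of norm $O_{\mathbb P}(1/n)$. Hence

$$u^\top S_a^{-1}d_a=\Delta\,u^\top S_a^{-1}u+O_{\mathbb P}(n^{-1/2}).$$

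By block inversion, $N_a/(u^\top S_a^{-1}u)$ is the residual sum of squares from regressing $z$ on an intercept and the other $p-1$ coordinates. This sum equals $\sum_i(z_i-\bar z)^2$ times a $\mathrm{Beta}((N_a-p)/2,(p-1)/2)$ variable. Therefore

$$(1-p/N_a)\,u^\top S_a^{-1}u=\sigma_a^{-2}+O_{\mathbb P}(n^{-1/2}),$$

and (2) follows.

Now write $T_0=tu+sU$, where $s\ge0$ and $U$ is a unit vector orthogonal to $u$. Apply an orthogonal map fixing $u$ to the covariates in $I_0$ and to those of the controls in the main fold. This preserves their conditional law given the labels, rotates $T_0$, and leaves $\hat m_1$ unchanged. Thus, given $(t,s,\hat m_1)$, the vector $U$ is uniform on the unit sphere of $u^\perp$.

**Step 4: calibration.** By (2),

$$\hat D_a=\Delta\,u^\top T_a+O_{\mathbb P}(n^{-1/2})=\Delta^2/\sigma_a^2+O_{\mathbb P}(n^{-1/2}).$$

Also $\hat\pi=\bar\pi+O_{\mathbb P}(n^{-1/2})$. Lemma 3 now gives $\hat c_0=c_0+O_{\mathbb P}(n^{-1/2})$. Set $b=c_0s=O_{\mathbb P}(1)$. Since $c_0\Delta/\sigma_0^2=\gamma$,

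$$\|\hat c_0T_0-(\gamma u+bU)\|=O_{\mathbb P}(n^{-1/2}).$$

Given $T_0$, the average of $Ae^{-c\omega_0}$ over $I_c$ is within $O_{\mathbb P}(n^{-1/2})$ of its mean, uniformly for $c$ in a bounded interval. To see this, bound the supremum by the error at $c=0$ plus the integral of the absolute error of the derivative in $c$. Moreover,

$$\mathbb E_x\big[\pi(x)e^{-\gamma z-bU^\top x}\big]=e^{\alpha_0+b^2/2}(1-\bar\pi).$$

It follows that $L_1=e^{-\alpha_0-b^2/2}+O_{\mathbb P}(n^{-1/2})$. Hence $\|w_1-w^*\|_2=O_{\mathbb P}(n^{-1/2})$, with $w^*$ as in Section 3.1.

**Step 5: the bias in $\mathsf{PS}$.** By (1) and Step 4,

$$\mathcal B=\mathbb E_x\big[(1-\pi)G\,(e^{-bU^\top x-b^2/2}-1)\big]+O_{\mathbb P}(n^{-1/2}).$$

Apply Lemma 1 conditionally on $(t,s,\hat m_1)$, with $H=(1-\pi)G$ and $d=p-1$. This proves part 1.

For part 2, we have $G=m_1$, which is deterministic. If the whole main fold is used, Step 3 applies with $\mathrm{var}(z)=1$ in place of $\sigma_a^2$, and we rotate all covariates in that fold. If $\Sigma$ is known, then $T_a=d_a$, and Step 3 is immediate. The remaining steps are unchanged. ∎

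### B.2 Proof of Corollary 1

Condition on the folds other than $I_e$. The summands of $\hat\tau$ have third absolute moment $O_{\mathbb P}(1)$. Their variance is at least $c$, because $w_a\ge1$. The Berry–Esseen theorem and the law of large numbers give a standard normal limit for the studentized average centered at its conditional mean.

That mean differs from $\tau$ by $O_{\mathbb P}(n^{-1/2})$, uniformly and independently of $N$. The resulting shift in the statistic is $O_{\mathbb P}(\sqrt{N/n})$, which proves the claim. ∎

## Appendix C Proof Related to the Link Function

*Proof of Theorem 3.* Take $\alpha_0=0$ and fix $\gamma>0$ small enough for the model's constraints to hold. Write $\pi(z)=\eta(\gamma z)$. Draw $u$ uniformly from the unit sphere, and let $z_i=u^\top X_i$.

For a function $f$ with $|f|\le1$, let $Y_i\in\{-1,1\}$ have conditional mean $A_if(z_i)$. Then $\tau=\mathbb Ef(z)$. Let $Q_f$ be the law of the sample after averaging over $u$, and put $h=\pi f$.

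**Step 1: a bound on the divergence.** Covariates and labels have the same law under $Q_f$ and $Q_0$. Reveal them first, and then reveal the outcomes in order. The chain rule gives

$$\mathrm{KL}(Q_f\|Q_0)\le\sum_i\mathbb E\big[A_i\,\mathbb E\{f(z_i)\mid (X_j,A_j)_{j\le n},Y_{<i}\}^2\big].$$

Let $\langle\cdot\rangle_i$ denote the posterior of $u$ given $(X_j,A_j)_{j\ne i}$ and $Y_{<i}$. This posterior is independent of $X_i$. By Bayes' rule, the $i$th term equals

$$\mathbb E\,\frac{\langle h(u^\top X_i)\rangle_i^2}{\langle\pi(u^\top X_i)\rangle_i}\le\mathbb E\,|\langle h(u^\top X_i)\rangle_i|\le\big\{\mathbb E\,K(u^{1\top}u^2)\big\}^{1/2}.$$

Here $u^1,u^2$ are independent posterior draws. The function $K(\varrho)=\sum_jh_j^2\varrho^j$, with $h_j$ the normalized Hermite coefficients of $h$, equals $\mathbb E\,h(\xi)h(\xi')$ for standard Gaussians with correlation $\varrho$.

The pair $(u^1,u^2)$ has the same law as $(u,u^1)$. The covariates are independent of $u$, and the remaining data take at most $4^n$ values. Summing over those values and using the spherical cap bound gives

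$$\mathbb P(|u^\top u^1|\ge q)\le4^n(1-q^2)^{(p-1)/2}.$$

For a fixed $q=q(\delta)<1$, this is at most $e^{-n}$ for large $n$. Therefore

$$\mathrm{KL}(Q_f\|Q_0)\le n\{K(q)+e^{-n}\}^{1/2}.\tag{3}$$

**Step 2: an oscillating outcome.** By Assumption L, there are $b>0$ and $c_1\in(0,1)$ such that

$$f(z)=c_1e^{-bz^2}\cos(tz+\theta)/\pi(z)$$

satisfies $|f|\le1$ for all $t,\theta$. Let $v=1-q$. Completing the square gives, for every $y$,

$$\big|\mathbb E\,h(y+\sqrt v\,\xi)\big|\le\exp\Big\{-\frac{vt^2}{2(1+2bv)}\Big\}.$$

Since $K(q)$ is the mean square of the left side at $y\sim\mathrm N(0,q)$, we get $K(q)\le e^{-ct^2}$. By (3), the divergence tends to zero uniformly over $t\ge t_n:=C_1\sqrt{\log n}$, if $C_1$ is large.

Let $F(z)=e^{-bz^2}\varphi_1(z)/\pi(z)$, and let $\hat F$ be its Fourier transform. A suitable $\theta$ gives $\tau=c_1|\hat F(t)|$. For large $n$ and every $t\ge t_n$, Le Cam's two-point argument yields

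$$\inf_{\hat\tau}\sup_{\mathbb P}\mathbb P\big(|\hat\tau-\tau|\ge c_1|\hat F(t)|/2\big)\ge1/3.\tag{4}$$

Perturbing the control outcomes gives the same statement with $1-\pi$ in place of $\pi$.

**Step 3: rigidity.** Suppose that $\tau$ is estimable at a polynomial rate. Applying (4) with $t_n\le t<t_{n+1}$ shows that $|\hat F(t)|\le Ce^{-ct^2}$. By Fourier inversion, $F$ extends to an entire function bounded by $Ce^{C|z|^2}$. Hence $1/\pi$ is entire of order at most two. The same holds for $1/(1-\pi)$.

The functions $1/\pi-1$ and $1/(1-\pi)-1$ have product one, so neither has a zero. By Hadamard's factorization theorem, $\log\{\pi/(1-\pi)\}$ is a polynomial of degree at most two. Strict monotonicity removes the quadratic term, and $\eta(0)=1/2$ removes the constant. Thus $\eta$ is logistic, which proves part 1.

For part 2, suppose that $1/\pi$ is not entire; the other case is symmetric. Then $\hat F$ cannot decay faster than every exponential. So for some $C$, we have $|\hat F(t)|\ge e^{-Ct}$ for arbitrarily large $t$. For each such $t$, apply (4) with the $n$ for which $t_n\le t<t_{n+1}$. ∎

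## Appendix D Proofs Related to the Dimension Thresholds

Fix $k\ge2$ and a small $\epsilon>0$. The symbols $O(\cdot)$ and $o(1)$ refer to $\epsilon\to0$. Their constants may depend on $k$ and $\delta$, but not on $n$. We write $o_n(1)$ for a term that vanishes as $n\to\infty$ with $k$ and $\epsilon$ fixed.

### D.1 A model with hidden directions

Let $r_0,r_1$ be positive $C^2$ functions on $\mathbb R^k$. Assume that $\rho=r_0+r_1$ is the density, relative to $\mathrm N(0,I_k)$, of a Gaussian law whose mean and covariance are within $O(\epsilon)$ of $0$ and $I_k$. Assume also that, for positive constants $\pi_0+\pi_1=1$, the functions $\ell_a=\log r_a$ satisfy

$$|\ell_a(0)-\log\pi_a|+|\nabla\ell_a(0)|+\sup_z\|\nabla^2\ell_a(z)\|=O(\sqrt\epsilon).\tag{R1}$$

In particular, $|\ell_a-\log\pi_a|\le C\sqrt\epsilon(1+|z|^2)$. For small $\epsilon$, the functions $r_a$ and $1/r_a$ therefore have Gaussian moments of any fixed order.

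Let $U=(u_1,\dots,u_k)$ be uniform among $p\times k$ matrices with orthonormal columns. Given $U$, let $(X,A)$ have density $\varphi_p(x)r_a(U^\top x)$ at $(x,a)$. Then $X$ is Gaussian, and the propensity score is $(r_1/\rho)(U^\top x)$. For a Lipschitz function $f$ and $t\ge0$, let

$$Y=tn^{-1/2}A\,f(U^\top X)+\mathrm N(0,1).$$

Then $\tau=tn^{-1/2}\int\rho f\varphi_k$. Let $Q_t$ be the law of the sample after averaging over $U$.

Write $\langle\cdot\rangle$ for the posterior of $U$ given $(X_i,A_i)_{i\le n}$, and $\langle\cdot\rangle_\circ$ for the posterior with observation 1 removed. Put

$$z_i=U^\top X_i,\qquad\bar U=\langle U\rangle,\qquad\bar U_\circ=\langle U\rangle_\circ,\qquad q=\bar U_\circ^\top\bar U_\circ\preceq I_k.$$

Let $\mathbb X$ be the design matrix. For a large constant $C_0$, the event $\mathcal E=\{\|\mathbb X\|^2\le C_0n\}$ has probability at least $1-e^{-cn}$.

**Lemma 4.** *For small $\epsilon$, on $\mathcal E$, both posteriors satisfy $\mathrm{var}(F)\le(C/p)\langle\|\nabla F\|_F^2\rangle$ for smooth $F$. The same holds for the product of two copies of either posterior.*

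*Proof.* Lift the posterior to $SO(p)$, which has Ricci curvature $(p-2)/4$ in the Frobenius metric. The log density is $H=\sum_i\ell_{A_i}(z_i)$, up to a constant. Along a unit-speed geodesic, $\|\dot U\|_F\le1$ and $\|\ddot U\|_F\le1$. By (R1),

$$|\ddot H|\le C\sqrt\epsilon\,\big\{\|\mathbb X\|^2+(\sqrt n+\|\mathbb XU\|_F)\|\mathbb X\|\big\}\le C\sqrt\epsilon\,n.$$

The Bakry–Émery criterion states that $\mathrm{Ric}-\nabla^2H\succeq\lambda>0$ implies a Poincaré inequality with constant $1/\lambda$ (Anderson et al., 2010, Section 4.4). For small $\epsilon$ we may take $\lambda=p/8$. The inequality passes to product measures. ∎

For a function $g$ on $\mathbb R^k$, define

$$g^q(\omega)=\mathbb E\,g\big(\omega+(I-q)^{1/2}\xi\big),\qquad\xi\sim\mathrm N(0,I_k).$$

With $\omega\sim\mathrm N(0,q)$, set

$$\|g\|_{a,q}^2=\mathbb E_\omega\frac{g(\omega)^2}{r_a^q(\omega)},\qquad J(q)=\sum_a\mathbb E_\omega\frac{(\nabla r_a)^q\{(\nabla r_a)^q\}^\top}{r_a^q}.$$

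**Lemma 5.** *For small $\epsilon$ and $1\le j\le k$,*

$$\mathbb E\big[A_1\langle f(z_1)\rangle^2\big]=\mathbb E\|(r_1f)^q\|_{1,q}^2+o_n(1),\tag{5}$$

$$\delta\,\mathbb Eq_{jj}=\mathbb E\big[\{(I-q)J(q)\}_{jj}\big]+o_n(1).\tag{6}$$

*Proof.* Given the other observations, $(X_1,A_1)$ has density $\varphi_p(x)\langle r_a(U^\top x)\rangle_\circ$. Also $\langle F\rangle=\langle Fr_{A_1}(z_1)\rangle_\circ/\langle r_{A_1}(z_1)\rangle_\circ$.

Let $x\sim\mathrm N(0,I_p)$ be independent of everything else. Let $g$ be continuous with $|g|\le C(1+|z|)r_a$. We first show that

$$\langle g(U^\top x)\rangle_\circ-g^q(\bar U_\circ^\top x)\to0\quad\text{in }L_2.\tag{7}$$

Expand the square using two posterior draws $U^1,U^2$, and integrate over $x$. The result is a continuous function of

$$\big(q,\ \bar U_\circ^\top U^1,\ \bar U_\circ^\top U^2,\ U^{1\top}U^2\big)$$

on a compact set. It vanishes when the last three arguments equal $q$. Each of them has posterior mean $q$ and, by Lemma 4, entrywise variance $O(1/p)$ on $\mathcal E$. This proves (7).

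Note that $\bar U_\circ^\top x\sim\mathrm N(0,q)$. For continuous $g_1,g_2$ of at most linear growth, (7) gives

$$\mathbb E\big[\mathbb 1\{A_1=a\}\langle g_1(z_1)\rangle\langle g_2(z_1)\rangle\big]=\mathbb E\,\mathbb E_\omega\frac{(g_1r_a)^q(g_2r_a)^q}{r_a^q}+o_n(1).\tag{8}$$

To justify the passage to the limit, observe that $r_a^q$ is bounded below on compact sets, uniformly in $q$. The ratio before the limit is at most $C\langle(1+|U^\top x|^2)r_a(U^\top x)\rangle_\circ$, which is bounded in $L_2$. The limiting ratio has the analogous bound. Taking $a=1$ and $g_1=g_2=f$ in (8) proves (5).

Next, $\bar U-\bar U_\circ=\mathrm{cov}_\circ(U,r_{A_1})/\langle r_{A_1}\rangle_\circ$. Lemma 4 for linear functions and Cauchy–Schwarz give, on $\mathcal E$,

$$\|\bar U-\bar U_\circ\|_F\le Cp^{-1/2}\langle r_{A_1}^2\rangle_\circ^{1/2}/\langle r_{A_1}\rangle_\circ.$$

The expectation of the right side is $O(p^{-1/2})$. Hence $\bar U^\top\bar U-q\to0$ in probability. By Lemma 4, the same holds for $\bar U^\top U-q$.

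Under the prior, given the other columns, $u_j$ is uniform on a sphere of dimension $p-k$. On that sphere, the function $w^\top u_j$ has gradient $(I-UU^\top)w$ and Laplacian $-(p-k)w^\top u_j$. Integrate by parts against the posterior density, taking $w=\bar u_j$, the $j$th column of $\bar U$. This gives

$$(p-k)\|\bar u_j\|^2=\sum_i\Big\langle\big(\langle z_{ij}\rangle-\bar u_j^\top Uz_i\big)\,\partial_j\ell_{A_i}(z_i)\Big\rangle.$$

Divide by $n$, take expectations and use exchangeability. The left side becomes $\delta\mathbb Eq_{jj}+o_n(1)$.

Apply (8) to the first term on the right, using the Gaussian identity $(zr_a)^q=\omega r_a^q+(I-q)(\nabla r_a)^q$. That term equals

$$\sum_a\mathbb E\,\mathbb E_\omega\big[\omega_j(\partial_jr_a)^q\big]+\mathbb E\{(I-q)J(q)\}_{jj}+o_n(1).\tag{9}$$

In the second term, a posterior draw has the same joint law with the data as the true $U$. We may replace $\bar U^\top U$ by $q$. For the true $U$, the pair $(z_1,A_1)$ has density $\varphi_kr_a$ and is independent of $q$. The term being subtracted is therefore

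$$\sum_a\mathbb E\int(qz)_j\,\partial_jr_a(z)\,\varphi_k(z)\,dz+o_n(1).$$

For $z=\omega+(I-q)^{1/2}\xi$, we have $\mathbb E[\omega\mid z]=qz$. So this expression cancels the first sum in (9), and (6) follows. ∎

**Lemma 6.** *If $\limsup_n\mathbb E\|(r_1f)^q\|_{1,q}^2\le\mathcal I$ and $t^2\mathcal I\le10^{-3}$, then $\limsup_n\mathrm{TV}(Q_t,Q_0)\le1/5$.*

*Proof.* Covariates and labels have the same law under $Q_t$ and $Q_0$. Conditionally on them,

$$1+\chi^2=\langle e^{t^2R}\rangle,\qquad R=\frac1n\sum_iA_if(z_i^1)f(z_i^2),$$

where the superscripts denote two posterior draws. On $\mathcal E$, the function $R$ is bounded and Lipschitz in $(U^1,U^2)$, with constants independent of $n$. Lemma 4 gives $\langle e^{t^2R}\rangle=e^{t^2\langle R\rangle}+o_n(1)$.

By (5), the nonnegative variable $\langle R\rangle$ has expectation at most $\mathcal I+o_n(1)$. Markov's inequality gives $t^2\langle R\rangle\le0.01$ with probability at least $0.9-o_n(1)$. The limiting total variation is thus at most $0.1+\frac12(e^{0.01}-1)^{1/2}<1/5$. ∎

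### D.2 Information along a chain

For a polynomial $P$, let $:\!P\!:$ be obtained by replacing each monomial by the corresponding product of monic Hermite polynomials. We use three standard facts about these Wick products (Janson, 1997, Chapters 3–5).

- Differentiation commutes with $P\mapsto\,:\!P\!:$.
- For standard Gaussian $z$, we have $\mathbb E[:\!P\!:(z)\,e^{y^\top z-|y|^2/2}]=P(y)$.
- The function $(:\!z_{i_1}\cdots z_{i_d}\!:)^q$ is the Wick product of $\omega_{i_1},\dots,\omega_{i_d}$. Its $L_4$ norm under $\mathrm N(0,q)$ is at most $C_d\prod_l\sqrt{q_{i_li_l}}$.

From now on, $z_1,\dots,z_k$ are the coordinates of $z\in\mathbb R^k$. Put $z_0=1$ and $E_l=\epsilon z_lz_{l+1}$ for $0\le l<k$. Let $T$ be the adjacency matrix of the path on $\{1,\dots,k\}$. Consider the condition

$$r_a=\;:\!P_a(E_0,\dots,E_{k-1})\!:\;+\;O(\epsilon^{k+1}).\tag{R2}$$

The remainder and its gradient are measured in $L_4(\varphi_k)$. The polynomial $P_a$ must have degree at most $k$ and bounded coefficients. Its linear coefficients must have modulus at most $b_a+o(1)$, for constants $b_0,b_1$. Put $\lambda^2=\sum_ab_a^2/\pi_a$.

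**Lemma 7.** *Under (R1) and (R2),*

$$s_j:=\limsup_n(\mathbb Eq_{jj})^{1/2}\le(1+o(1))\big(\lambda\epsilon/\sqrt\delta\big)^j,\qquad1\le j\le k.$$

*Proof.* Let $\nu_j=\sqrt{q_{jj}}$, with $\nu_0=1$, $\nu_{k+1}=0$ and $\omega_0=1$. By (R1) and Jensen's inequality,

$$1/r_a^q(\omega)\le\pi_a^{-1}\exp\{C\sqrt\epsilon(1+|\omega|^2)\}.$$

Cauchy–Schwarz then gives, uniformly in $q$,

$$\|g\|_{a,q}\le C\{\mathbb E_\omega g^4\}^{1/4},\qquad\|\omega_j\|_{a,q}\le(1+o(1))\,\nu_j/\sqrt{\pi_a}.\tag{10}$$

Differentiate (R2) in $z_j$. Every resulting monomial contains a factor $z_{j-1}$ or $z_{j+1}$. Terms of degree at least two in the $E_l$ also carry a factor $\epsilon^2$. The Wick bound and (10) therefore give

$$J_{jj}(q)^{1/2}\le(\lambda+o(1))\,\epsilon\,(\nu_{j-1}+\nu_{j+1})+O(\epsilon^{k+1}).\tag{11}$$

In particular, $J_{ll}^{1/2}=O(\epsilon)$ for every $l$. Since $q$ and $J$ are positive semidefinite, $|(qJ)_{jj}|\le C\epsilon\,\nu_jJ_{jj}^{1/2}$.

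Let $\mathcal J_j=\limsup_n(\mathbb EJ_{jj})^{1/2}$. Equation (6) yields $\delta s_j^2\le\mathcal J_j^2+C\epsilon s_j\mathcal J_j$, and hence $\sqrt\delta\,s_j\le(1+C\epsilon)\mathcal J_j$. By (11) and Minkowski's inequality,

$$s_j\le\theta(s_{j-1}+s_{j+1})+O(\epsilon^{k+1}),\qquad\theta=(\lambda+o(1))\epsilon/\sqrt\delta,$$

where $s_0=1$ and $s_{k+1}=0$. The matrix $(I-\theta T)^{-1}$ has nonnegative entries, and its $(j,1)$ entry is $\theta^{j-1}(1+O(\theta^2))$. Applying it to the last inequality proves the lemma. ∎

### D.3 Proof of Theorem 4

Let $\chi$ be a smooth cutoff equal to one on the unit ball and zero outside the ball of radius two. Put $\chi_\epsilon(z)=\chi(\epsilon^{1/4}z)$. Gaussian tails make all errors caused by this cutoff $O(\epsilon^R)$ for every $R$, in the norms used below.

**Parts 1 and 2.** Choose $\bar\pi\in(\pi_*,1/2)$ such that $\delta>\delta_*$. Here $\delta_*=\bar\pi$ in part 1 and $\delta_*=\bar\pi/(1-\bar\pi)$ in part 2.

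In part 1, let $\rho$ be the relative density of $\mathrm N(\epsilon e_1,I+\epsilon T)$. In part 2, let $\rho=1$. With $E=\sum_lE_l$, define

$$\pi=\bar\pi+\chi_\epsilon\Big(\frac{\bar\pi+E}{\rho}-\bar\pi\Big),\qquad r_1=\rho\pi,\qquad r_0=\rho(1-\pi).$$

The function $\pi-\bar\pi$ and its first two derivatives are uniformly $O(\sqrt\epsilon)$. Thus Assumption A and (R1) hold, with $\pi_1=\bar\pi$. Up to cutoff errors, $r_1=\bar\pi+E$ and $r_0=\rho-\bar\pi-E$.

In part 2, (R2) holds with $b_0=b_1=1$. In part 1,

$$\int\rho(z)e^{y^\top z-|y|^2/2}\varphi_k(z)\,dz=e^{E(y)}.$$

The function $\rho$ and its gradient are smooth in $\epsilon$ as $L_4(\varphi_k)$-valued maps. Comparing Taylor coefficients gives $\rho=\sum_{j\le k}:\!E^j\!:/j!+O(\epsilon^{k+1})$. So (R2) holds with $b_1=1$ and $b_0=0$. In both parts, $(\bar\pi\lambda)^2=\delta_*$.

Take the affine function $f=\sum_{j=0}^kf_jz_j$, where

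$$f_{-1}=0,\qquad f_0=1,\qquad\bar\pi f_j+\epsilon(f_{j-1}+f_{j+1})=0\quad(0\le j<k).$$

Then $f_j=(-\bar\pi/\epsilon)^j(1+O(\epsilon^2))$. The laws so defined belong to $\mathsf{OR}$ for large $n$. Moreover, $\int\rho f\varphi_k$ equals $1+\epsilon f_1=1-\bar\pi$ in part 1, and equals $1$ in part 2.

The recursion cancels every Hermite component of $(\bar\pi+E)f$ of degree at most one, except

$$(\bar\pi f_k+\epsilon f_{k-1})z_k.$$

The other components are the terms $\epsilon f_j:\!z_lz_{l+1}z_j\!:$ of degree two or three. By (10) and Lemma 7, each contributes at most $C\epsilon|f_j|s_j=O(\epsilon)$ to the norm below. Therefore

$$\limsup_n\big\{\mathbb E\|(r_1f)^q\|_{1,q}^2\big\}^{1/2}\le\sqrt{\bar\pi}\,(\delta_*/\delta)^{k/2}+o(1).\tag{12}$$

**Part 3.** Let $\rho$ be the relative density of $\mathrm N(0,I+\epsilon T)$. Put

$$\alpha=\epsilon(I+\epsilon T)^{-1}e_1,\qquad\pi(z)=\mathrm{expit}(\alpha^\top z),\qquad r_1=\rho\pi,\qquad r_0=\rho(1-\pi).$$

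The propensity score is logistic, with $\alpha_0=0$ and $\gamma=O(\epsilon)$. Condition (R1) holds with $\pi_0=\pi_1=1/2$. Since $(I+\epsilon T)\alpha=\epsilon e_1$, a Gaussian change of mean gives

$$\int r_a(z)e^{y^\top z-|y|^2/2}\varphi_k(z)\,dz=\exp\Big\{\sum_{l\ge1}E_l(y)\Big\}\,g_a(E_0(y)),$$

where $g_1(v)=\mathbb E\,\mathrm{expit}(v+\gamma\xi)$ for $\xi\sim\mathrm N(0,1)$, and $g_0=1-g_1$. We have $g_a(0)=1/2$ and $|g_a'(0)|\le1/4$, and all derivatives of $g_a$ are bounded. Comparing Taylor coefficients as before proves (R2) with $b_0=b_1=1/2$. Hence $\lambda=1$.

The last coordinate of $\alpha$ satisfies $|\alpha_k|=\epsilon^k(1+o(1))$. Take

$$f=-\frac{\chi_\epsilon z_k}{\alpha_kr_1},$$

which is smooth and compactly supported. The laws belong to $\mathsf{PS}(\mathrm{expit})$ for large $n$, and

$$\int\rho f\varphi_k=-\alpha_k^{-1}\int z_k(1+e^{-\alpha^\top z})\varphi_k\,dz+o(1)=e^{|\alpha|^2/2}+o(1)=1+o(1).$$

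Up to a cutoff error, $r_1f=-z_k/\alpha_k$. By (10) and Lemma 7,

$$\limsup_n\big\{\mathbb E\|(r_1f)^q\|_{1,q}^2\big\}^{1/2}\le\sqrt2\,\delta^{-k/2}+o(1).\tag{13}$$

**Conclusion.** Fix any $t>0$. In each part, (12) or (13) allows us to choose first $k$ and then $\epsilon$ so that Lemma 6 applies. Under $Q_0$ we have $\tau=0$. Under $Q_t$, the effect does not depend on $U$ and is at least $t/(2\sqrt n)$. Le Cam's two-point argument gives

$$\liminf_n\inf_{\hat\tau}\sup_{\mathbb P}\mathbb P\big(\sqrt n\,|\hat\tau-\tau|\ge t/4\big)\ge2/5.$$

Since $t$ is arbitrary, $\tau$ is not estimable at rate $n^{-1/2}$. ∎
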